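# Entropy, escape rate and dimension for conditioned random dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the escape rate formula for smooth random dynamical systems conditioned on survival, in any dimension and with no hyperbolicity assumption. The entropy equals the sum of the positive conditioned Lyapunov exponents minus a quenched escape rate, and the conditioned process is the unique solution of a variational principle. Under a nondegeneracy condition on the noise we prove the dimension formula predicted by Kantz–Grassberger and Hunt–Ott–Yorke for the unstable set of a chaotic saddle. Finally, we prove one half of Kifer's zero-noise pressure formula for every $C^1$ vector field, and the whole formula beyond uniform hyperbolicity.

## 1. Introduction

Engel, Lamb and Rasmussen [ELR] introduced a Lyapunov exponent for a stochastic differential equation conditioned to stay in a bounded domain. They asked for a conditioned Lyapunov spectrum and a conditioned metric entropy. Castro, Chemnitz, Chu, Engel, Lamb and Rasmussen [C+] constructed the spectrum from the law $Q$ of the process conditioned to survive forever. They proposed as the next problem to relate the escape rate to entropy and exponents.

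The expected relations come from the theory of transient chaos [KG, ER, HOY]. Entropy should be the sum of the positive exponents minus the escape rate, and these numbers should determine the dimensions. To my knowledge, the best previous results are the following.

* **Without escape**, Ledrappier and Young proved Pesin's formula [LY1] and the Kaplan–Yorke formula [LY2] for nondegenerate random diffeomorphisms.
* **With escape**, the formula for the escape rate is known in the presence of hyperbolic or expanding structure. This includes Axiom A sets [BR], systems with Young towers [DWY], and random interval maps that expand on average [AFGV].
* **As the noise vanishes**, Kifer [Ki] identified the limit of the escape rate with a topological pressure under uniform hyperbolicity. Conditioned stochastic stability is known for uniformly expanding repellers and uniformly hyperbolic sets [BCL, BC]. There are also results for special drifts, for example in the plane [LLZ].

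The theory of [LY1, LY2] does not apply to $Q$. Conditioning biases the noise and correlates the present state with the future noise. We show that this correlation, measured as a mutual information $I$, is exactly the defect in Pesin's formula (Theorem A) and is itself an escape rate (Theorem B). It also determines the dimension (Theorem C). Theorem D treats the zero-noise limit.

For diffeomorphisms, $I$ is a Furstenberg entropy of the time-reversed system. Bounds on such entropies by exponents go back to Ledrappier [L] and Crauel [Cr], and a Ledrappier–Young type formula for them appears in the recent preprint [F26]. The inequality in Theorem A belongs to that line of work. The new results are the equality in Theorem A and Theorems B, C and D.

## 2. Setting and results

### Orbit processes

Let $M$ be a closed connected Riemannian $d$-manifold with normalized volume $\mathrm{vol}$. Embed $M$ in a Euclidean space. A *$j$-cube* is the nonempty intersection of $M$ with a dyadic cube of side $2^{-j}$, and $[x]_j$ is the $j$-cube containing $x$.

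Let $(\mathcal A,P)$ be a standard probability space and $(f_a)_{a\in\mathcal A}$ a measurable family of $C^1$ maps of $M$, not necessarily invertible. Fix a measurable $K\ge2$ with $\|Df_a\|_\infty\le K(a)$. Our $C^{1+\alpha}$ hypothesis, with $0<\alpha\le1$, is:

**(S)** For all $a,x$, the map $G=\exp_{f_ax}^{-1}\circ f_a\circ\exp_x$ is defined on the ball of radius $1/K(a)$, both exponential maps being used within half the injectivity radius, and $\|DG(v)-DG(0)\|\le K(a)\|v\|^\alpha$.

An *orbit process* is the law $\mu$ of a stationary ergodic sequence $(x_n,a_n)_{n\in\mathbb Z}$ with $x_{n+1}=f_{a_n}x_n$ and $\mathbb E\log K(a_0)<\infty$. The noise $a=(a_n)$ need not have law $P^{\mathbb Z}$. Write $\theta$ for the shift, $f^n=f_{a_{n-1}}\circ\dots\circ f_{a_0}$, and $Df^n=Df^n(x_0)$.

Let $\lambda_1\ge\dots\ge\lambda_d\ge-\infty$ be the Lyapunov exponents, and put $\Lambda^+=\sum_i\max(\lambda_i,0)$. We write $H$ for Shannon entropy, $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information, and $\mathrm{KL}$ for relative entropy. Define

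$$h(\mu)=\sup_j\lim_n\tfrac1nH\big([x_0]_j,\dots,[x_{n-1}]_j\mid a\big),$$

$$I(\mu)=I(x_{\le0};a_0\mid a_{<0}),\qquad R(\mu)=\lim_n\tfrac1n\mathrm{KL}\big(\mathrm{law}(a_{[0,n)})\,\|\,P^n\big).$$

Here $h$ is the usual fibre entropy of a random dynamical system, and $R$ measures the bias of the noise. Since $R=\mathbb E\,\mathrm{KL}(\mathrm{law}(a_0\mid a_{<0})\|P)$, the chain rule gives

$$C(\mu):=\mathbb E\,\mathrm{KL}\big(\mathrm{law}(a_0\mid x_{\le0},a_{<0})\,\|\,P\big)=R(\mu)+I(\mu).\tag{1}$$

**Theorem A (entropy identity).** *Every orbit process satisfies $h+I\le\Lambda^+$. If (S) holds, $R<\infty$, and the law of $x_0$ is absolutely continuous, then*
$$h+I=\Lambda^+.$$

### Conditioning

Let $E\subset M$ be a Borel set. Let $w:\mathcal A\times M\to[-\infty,\infty)$ be measurable and bounded above, with $w(a,x)=-\infty$ unless $x,f_ax\in E$. The value $-\infty$ means that the point is killed. *Pure killing* is the case $w\in\{0,-\infty\}$. Put
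$$\mathcal Pg(x)=\int e^{w(a,x)}g(f_ax)\,P(da).$$

**(Q)** We have $\int\log K\,dP<\infty$. There are $\beta\in\mathbb R$, a probability $\nu\ll\mathrm{vol}$ on $E$, and a bounded $\eta>0$ on $E$ with $\nu\mathcal P=e^\beta\nu$, $\mathcal P\eta=e^\beta\eta$ and $\nu(\eta)=1$. The chain that moves from $x$ to $f_ax$, with $a$ drawn from
$$Q_x(da)=e^{w(a,x)-\beta}\,\frac{\eta(f_ax)}{\eta(x)}\,P(da),$$
converges in total variation to $m=\eta\nu$ from every point of $E$.

For pure killing, this is the setting of [C+] with an absolutely continuous quasi-stationary distribution $\nu$. Then $m$ is the quasi-ergodic distribution and $\kappa=-\beta$ is the escape rate. Let $Q$ be the stationary law of $(x_n,a_n)_{n\in\mathbb Z}$ for this chain. It is mixing, and its exponents are the conditioned Lyapunov exponents. We abbreviate $\mathbb Ew=\mathbb E\,w(a_0,x_0)$.

**Theorem B (escape rate formula).** *Assume (S) and (Q). Then*
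$$\beta=\max_\mu\big\{h(\mu)-\Lambda^+(\mu)+\mathbb E_\mu w-R(\mu)\big\}$$
*over all orbit processes, and $Q$ is the unique maximizer. For pure killing, the quenched escape rate*
$$\kappa_q=\lim_n-\tfrac1n\log\nu\{y:\ y\text{ survives the maps }f_{a_0},\dots,f_{a_{n-1}}\}$$
*exists for $Q$-almost every noise and equals $I(Q)$. Moreover*
$$h(Q)=\Lambda^+(Q)-\kappa_q,\qquad \kappa=\kappa_q+R(Q).$$

### Dimension

**(N)** The $f_a$ are diffeomorphisms with $\|Df_a^{-1}\|_\infty\le K(a)$. Whenever $w(a,x)>-\infty$, we have $w(a,y)\le w(a,x)+K(a)d(x,y)^\alpha$ for all $y$. Finally, the image of $e^{w(a,x)}P(da)$ under $a\mapsto(f_ax,Df_a(x)v)$ has a density on the projective bundle of $M$, bounded uniformly in $x$ and in the direction $v$.

The condition on $w$ is automatic for pure killing. Let $\Lambda(s)$, $0\le s\le d$, be the piecewise linear function with $\Lambda(k)=\lambda_1+\dots+\lambda_k$ at integers $k$. Let $\pi$ be the law under $Q$ of $x_0$ given $a_{<0}$. This random measure describes the pattern formed by surviving particles that are all driven by the same noise.

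**Theorem C (dimension formula).** *Assume (S), (Q), (N) and $h(Q)>0$. Then almost surely, for $\pi$-almost every $x$,*
$$\lim_{r\to0}\frac{\log\pi(B(x,r))}{\log r}=D:=\max\{s:\Lambda(s)\ge I(Q)\}.$$

For pure killing and $D<d$, this reads
$$D=k+\frac{\lambda_1+\dots+\lambda_k-\kappa_q}{|\lambda_{k+1}|},\qquad k=\lfloor D\rfloor.$$
It is the random version of the formula conjectured in [HOY] for the unstable set. Without killing it is the Kaplan–Yorke formula.

### Stochastic differential equations

Let $M$ be a flat torus, $E\subset M$ open and connected, $b$ a $C^1$ vector field, and $V$ a continuous function. A bounded domain of $\mathbb R^d$ is regarded as a subset of a large torus. Consider
$$dX=b(X)\,dt+\sigma\,dW.$$
Take $P$ to be Wiener measure on paths of length one and $f_a$ the time-one map. Put $w=\int_0^1V(X_t)\,dt$ if the path stays in $E$, and $w=-\infty$ otherwise.

Then (Q) holds (Section 7), and $\beta=\beta_\sigma$ is the principal Dirichlet eigenvalue of $\frac{\sigma^2}2\Delta+b\cdot\nabla+V$. We write $m_\sigma$ for $m$.

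**Corollary.** *Let $E\subset\mathbb R^d$ be a bounded domain, $V=0$ and $b\in C^{1+\alpha}$.*

1. *We have $h=\Lambda^+-\kappa_q$ with $0\le\kappa_q<\kappa$. Thus the formula with $\kappa$ in place of $\kappa_q$ always fails, and $\Lambda^+\ge\kappa$ implies $h>0$.*
2. *If $d=1$, then $h=0$ and $\kappa_q=\max(\lambda_1,0)$.*
3. *Suppose $b\in C^\infty$ and $h>0$. Suppose that at each $x\in M$ the Lie algebra generated by the matrices $\partial^\gamma Db(x)$, $|\gamma|\ge1$, acts transitively on projective space. Then Theorem C applies to $Q$ and to its time reversal. For $d=2$, the laws of $x_0$ given the past noise and given the future noise have dimensions $1+h/|\lambda_2|$ and $2-\kappa_q/\lambda_1$, respectively.*

Part 2 explains the sign change of $\lambda_1$ in the pitchfork example of [ELR]: it is exactly the onset of quenched escape. Part 3 contains the Kantz–Grassberger relations.

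Let $\Phi^t$ be the flow of $b$, and $\mathcal M$ the set of its invariant probabilities with support in $E$. For $\mu\in\mathcal M$, let $h(\mu)$ be the entropy of $\Phi^1$ and $\Lambda^+(\mu)$ the integrated sum of positive exponents. Put
$$\Pi=\sup_{\mu\in\mathcal M}\Big\{h(\mu)-\Lambda^+(\mu)+\int V\,d\mu\Big\}.$$
Let $E_1=\{x:\Phi^{[0,1]}x\subset\bar E\}$. The chain recurrent set $\mathcal R$ consists of the points that lie, for every $\varepsilon>0$, on a closed $\varepsilon$-pseudo-orbit of $\Phi^1$ in $E_1$.

**Theorem D (zero-noise limit).**

*(a) For every $C^1$ drift, $\liminf_{\sigma\to0}\beta_\sigma\ge\Pi$.*

*(b) Suppose $\emptyset\ne\mathcal R\subset E$ carries a continuous invariant splitting $U\oplus S$ in which $U$ dominates $S$. The dimensions need only be locally constant and may be zero. Suppose that for all $\mu\in\mathcal M$ the exponents along $U$ are $\ge0$ and those along $S$ are $\le0$. Then $\beta_\sigma\to\Pi$, and every weak limit point of $m_\sigma$ attains $\Pi$.*

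Part (b) allows zero exponents. It covers, for example, all nonhyperbolic equilibria and periodic orbits, and partially hyperbolic sets with neutral centre.

Some hypothesis is needed in (b). Take $V=0$ and a trapping neighbourhood of an attracting planar figure-eight whose only invariant measure sits at a hyperbolic saddle. Then $\beta_\sigma\to0$ while $\Pi<0$.

We do not settle the deterministic conjectures of [ER, HOY]. Nor do we compute the dimension of the law of $x_0$ given both past and future noise.

## 3. Tools

We use the following known facts.

**(F1)** If $u$ is finite and measurable, and $u\circ\theta-u$ has integrable positive or negative part, then $u\circ\theta-u$ is integrable with mean zero. Hence $u\circ\theta^n=o(|n|)$ almost surely.

**(F2)** [Ba] If $R<\infty$ and $q$ denotes the density of a finite block of the noise with respect to the product of copies of $P$, then $\frac1n\log q(a_{[0,n)})\to R$ almost surely. By reversal, the same holds for $a_{[-n,0)}$.

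**(F3)** (Oseledets' theorem for possibly singular matrices [FLQ, DF].) Let $3\gamma$ be the least positive exponent. There is a measurable splitting $T_{x_0}M=U\oplus S$ with $Df\,U=U\circ\theta$ and $Df\,S\subset S\circ\theta$, and
$$\tfrac1n\log|\det Df^n|_U|\to\Lambda^+.$$
There is also a function $L\ge1$ that bounds the two projections and satisfies
$$L\circ\theta^{\pm1}\le e^{\gamma/2}L,\qquad \|Df^n|_S\|\le Le^{\gamma n},\qquad \|(Df^n|_U)^{-1}\|\le Le^{-5\gamma n/2}.$$

**(F4)** [Fa] Let $\tau_1\ge\dots\ge\tau_d$ be the singular values of an invertible matrix $A$. For noninteger $s\in(0,d)$ and $k=\lfloor s\rfloor$, put $\omega_s(A)=\tau_1\cdots\tau_k\tau_{k+1}^{s-k}$. The average of $\|Av\|^{-s}$ over unit vectors $v$ is at most $c_{s,d}/\omega_s(A)$.

The first lemma is Ruelle's counting argument [Ru], with a change of scale. Fix integers $T\ge1$ and $l\ge0$. For a $j$-cube $z$, let $N(z)$ be the number of $(j+l)$-cubes meeting $f^T(z)$. Put $N_J=\sup_{j\ge J}N([x_0]_j)$.

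**Lemma 1.** *If $t\ge0$ and $l=\lceil tT/\log2\rceil$, then*
$$\limsup_{T\to\infty}\frac1T\lim_{J\to\infty}\mathbb E\log N_J\le\sum_i(\lambda_i+t)^+.$$

*Proof.* For large $j$, the set $f^T([x_0]_j)$, magnified by $2^{j+l}$, lies within distance $1$ of an ellipsoid with semi-axes $c2^l\tau_i(Df^T)$. Hence
$$\lim_JN_J\le c'\prod_i\max\big(1,2^l\tau_i(Df^T)\big),$$
where $c'$ depends only on $M$. Also $N_J\le c'(2^l\prod_{i<T}K(a_i))^d$, so dominated convergence applies as $J\to\infty$. Finally, $\frac1T\log\tau_i(Df^T)\to\lambda_i$ almost surely, and the positive parts are uniformly integrable. ∎

The second lemma is a form of Mañé's volume estimate [Ma]. Let $X_k=U_k\oplus S_k$, $0\le k\le n$, be $d$-dimensional Euclidean spaces. Give each a second norm satisfying $|u+s|=\max(|u|,|s|)$. Volumes and determinants refer to the Euclidean structures.

**Lemma 2.** *Let $0<\delta<1/2$ and $g_k>0$. Let $L_k:X_k\to X_{k+1}$ be linear, with $L_kU_k=U_{k+1}$, $L_kS_k\subset S_{k+1}$, and*
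$$|L_ku|\ge g_k|u|,\qquad |L_ks|\le(1-2\delta)g_k|s|.$$
*Let $B_k\subset X_k$ be balls and $G_k:B_k\to X_{k+1}$ be $C^1$ maps with $|DG_k-L_k|\le\delta g_k$. The set $Y$ of points of $B_0$ whose successive images lie in $B_1,\dots,B_n$ satisfies*
$$\mathrm{vol}(Y)\le \mathrm{vol}_{S_0}(\mathrm{pr}_SB_0)\,\mathrm{vol}_{U_n}(\mathrm{pr}_UB_n)\,(1-\delta)^{-dn}\prod_{k<n}|\det L_k|_{U_k}|^{-1}.$$

*Proof.* Suppose $|L'-L_k|\le\delta g_k$ and $|s|\le|u|$. The $U$-component of $L'(u+s)$ has norm at least $(1-\delta)g_k|u|$, and the $S$-component has norm at most this. So $L'$ maps nonzero vectors of the cone $\{|s|\le|u|\}$ to nonzero vectors of the cone.

By convexity, $G_k(z)-G_k(z')=L'(z-z')$ for such an $L'$. Therefore $\mathrm{pr}_U\circ G_{n-1}\circ\dots\circ G_0$ is injective on each slice $Y\cap(s+U_0)$.

The images of $U_0$ under the derivatives stay in the cones. So the derivative of this map along a slice is a product of maps $L_k|_{U_k}(1+e_k)$ with $|e_k|\le\delta$. Each $|\det(1+e_k)|$ is at least $(1-\delta)^d$. The area formula on each slice and Fubini's theorem finish the proof. ∎

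## 4. Proof of Theorem A

### The inequality

Fix $T$ and $j$. Put $\xi_n=[x_{nT}]_j$, $\bar a_n=a_{[nT,(n+1)T)}$ and $u_n=H(\xi_{[0,n]}\mid\bar a_{<n})$. The chain rule and stationarity give
$$u_{n+1}\le u_n-I(\xi_{[-n,0]};\bar a_0\mid\bar a_{<0})+H(\xi_1\mid\xi_0,\bar a_0).$$
Since $u_n\ge H(\xi_{[0,n]}\mid a)$, summing yields
$$\lim_n\tfrac1nH(\xi_{[0,n]}\mid a)+I(\xi_{\le0};\bar a_0\mid\bar a_{<0})\le\mathbb E\log N_j\qquad(l=0).$$

Let $j\to\infty$. The first term tends to the fibre entropy of the $T$-th iterate, which is $Th$. The second tends to
$$I(x_{\le0};a_{[0,T)}\mid a_{<0})=\sum_{k=0}^{T-1}I(x_{\le0};a_k\mid a_{<k})=TI.\tag{2}$$
The last equality holds because $x_{\le0}$ and $a_{<k}$ determine $x_{\le k}$. Lemma 1 with $t=0$ gives $h+I\le\Lambda^+$.

### The equality

We may assume $\Lambda^+>0$. Let $\mu_0=\rho\,\mathrm{vol}$ be the law of $x_0$.

**Step 1: finite windows.** By convexity and the chain rule,
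$$\mathrm{KL}(\mathrm{law}(a_{[0,n)})\|P^n)+I(x_0;a_{[0,n)})=\mathbb E\,\mathrm{KL}(\mathrm{law}(a_{[0,n)}\mid x_0)\|P^n)\le nC.$$
As $R<\infty$, (1) gives
$$\limsup\tfrac1nI(x_0;a_{[0,n)})\le I.\tag{3}$$
Next, for fixed $J$ and $\xi_k=[x_k]_J$,
$$\limsup\tfrac1nH(\xi_{[0,n]}\mid a_{[0,n)})\le h.\tag{4}$$
Indeed, the left side is at most $H(\xi_0\mid\xi_{[-k,0)},a_{[-k,k)})$ for every $k$. This decreases to $H(\xi_0\mid\xi_{<0},a)\le h$.

**Step 2: volume.** With the notation of (F3), define
$$|s|=\sup_{n\ge0}e^{-\gamma n}\|Df^ns\|,\qquad |u|=\sup_{n\ge0}e^{2\gamma n}\|u_{-n}\|,$$
where $u_{-n}\in U\circ\theta^{-n}$ is the preimage of $u$. Put $|u+s|=\max(|u|,|s|)$. Then
$$\tfrac12\|v\|\le|v|\le L^2\|v\|,\qquad |Df\,u|\ge e^{2\gamma}|u|,\qquad |Df\,s|\le e^\gamma|s|.$$
Fix $\delta>0$ with $1-2\delta\ge e^{-\gamma}$, and set
$$r=\min\Big\{L^{-2},\ \big(\delta/(2K(a_0)\,L^2\circ\theta)\big)^{1/\alpha}\Big\}.$$
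By (S), Lemma 2 applies in exponential charts to the balls of radius $r\circ\theta^k$. Their projections lie in unit balls. Thus
$$\mathrm{vol}\{y:d(f^ky,x_k)\le r\circ\theta^k,\ 0\le k\le n\}\le c(1-\delta)^{-dn}|\det Df^n|_U|^{-1}.\tag{5}$$

**Step 3: coding.** Let $c_M2^{-j}$ bound the diameters of $j$-cubes. By (F1) and the integrability of $\log K$, we have $\log r\circ\theta^n=o(|n|)$. So
$$\ell=\sup_{n\in\mathbb Z}2^{-|n|}c_M/(r\circ\theta^n)$$
is finite. Put $j_k=\max(J,\lceil\log_2\ell\circ\theta^k\rceil)$. Then $|j_{k+1}-j_k|\le1$, and $[x_k]_{j_k}$ has diameter at most $r\circ\theta^k$.

Let $F=\{j_0=J,\ \rho(x_0)\le J\}$. Define a finite-valued code by $Z=(j_k,[x_k]_{j_k})_{0\le k\le n}$ on $F$, and $Z=*$ off $F$.

To specify $Z$ given the noise, first specify $1_F$, the word $\xi_{[0,n]}$ and the increments of $j_k$. Then specify the cubes in order. The cube at time $k+1$ is already known if $j_{k+1}=J$. Otherwise the previous cube leaves at most $cK(a_k)^d$ choices. By (4),
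$$\limsup\tfrac1nH(Z\mid a_{[0,n)})\le h+\varepsilon_J,\tag{6}$$
where
$$\varepsilon_J=H(j_1-j_0)+\mathbb E\big[1_{j_1>J}\log(cK(a_0)^d)\big]\to0\quad(J\to\infty).$$

On $F$, let $Y$ be the set of $y$ with $\rho(y)\le J$ whose orbit follows the cubes listed in $Z$. Off $F$, let $Y=M$. The set $Y$ is determined by $(Z,a_{[0,n)})$ and contains $x_0$. Any probability carried by $Y$ has relative entropy at least $-\log\mu_0(Y)$ with respect to $\mu_0$. Hence
$$\mathbb E[-\log\mu_0(Y)]\le I(x_0;Z,a_{[0,n)})\le I(x_0;a_{[0,n)})+H(Z\mid a_{[0,n)}).$$

On $F$, $\mu_0(Y)$ is at most $J$ times the right side of (5). Fatou's lemma, (3) and (6) give
$$\mu(F)\big(\Lambda^++d\log(1-\delta)\big)\le I+h+\varepsilon_J.$$
Let $J\to\infty$ and then $\delta\to0$. ∎

## 5. Proof of Theorem B

We combine Theorem A with the relative entropy argument of Donsker and Varadhan. Put
$$\Delta=\log\eta(x_1)-\log\eta(x_0),\qquad \zeta=w(a_0,x_0)-\beta+\Delta,$$
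so that $Q_{x_0}=e^\zeta P$. Under $Q$, the law of $(x_0,a_{[0,n)})$ is
$$e^{-\beta n}\,e^{\sum_{k<n}w(a_k,x_k)}\,\eta(x_n)\,\nu(dx_0)\,P^n(da).\tag{7}$$
In particular $a_0$ has bounded density with respect to $P$, so $Q$ is an orbit process.

**The value at $Q$.** Since $\int e^\zeta\zeta^-dP\le1$, the function $\zeta^-$ is $Q$-integrable. As $w$ is bounded above, so is $\Delta^-$. By (F1), $\Delta$ is integrable with mean zero. It follows that $\zeta$ and $w$ are integrable and
$$R(Q)+I(Q)=C(Q)=\mathbb E\zeta=\mathbb Ew-\beta<\infty.\tag{8}$$
This does not use (S). Since $m\ll\mathrm{vol}$, Theorem A gives $I(Q)=\Lambda^+(Q)-h(Q)$. So the functional takes the value $\beta$ at $Q$.

**Maximality and uniqueness.** Let $\mu$ be an orbit process with $R<\infty$ and $\mathbb Ew>-\infty$; otherwise the functional is $-\infty$. By (1) and Theorem A, $C<\infty$.

Since $\int e^{\zeta^+}dP\le2$, the entropy inequality gives $\mathbb E\zeta^+\le C+\log2$. Hence $\Delta^+$ is integrable, and $\mathbb E\Delta=0$ by (F1). Therefore
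$$0\le\mathbb E\,\mathrm{KL}\big(\mathrm{law}(a_0\mid x_{\le0},a_{<0})\,\|\,Q_{x_0}\big)=C-\mathbb Ew+\beta\le\beta-(h-\Lambda^++\mathbb Ew-R).$$
If the right side vanishes, the conditional law of $a_0$ is $Q_{x_0}$. Then $\mu$ is a stationary version of the chain in (Q), so $\mu=Q$.

**The quenched rate.** For pure killing, let $Z_n$ be the $\nu$-measure of the set of points surviving $n$ steps. Let $q_n=q(a_{[0,n)})$ be the noise density under $Q$.

By (7), $q_n\le\|\eta\|_\infty e^{\kappa n}Z_n$. Conversely,
$$\mathbb E_Q[e^{\kappa n}Z_n/q_n]\le\int e^{\kappa n}Z_n\,dP^n=1,$$
so $e^{\kappa n}Z_n\le n^2q_n$ eventually, by Borel–Cantelli. Now (F2) and (8) give $-\frac1n\log Z_n\to\kappa-R=I$. ∎

## 6. Proof of Theorem C

All probabilities are taken under $Q$. The function $\Lambda$ is concave, with maximum $\Lambda^+=I+h>I$. So $D$ is the supremum of the nonintegers $s$ with $\Lambda(s)>I$.

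### The lower bound

Fix such an $s$. We prove that
$$\int d(x_0,y)^{-s}\,\pi(dy)<\infty\quad\text{almost surely}.\tag{9}$$
This gives $\pi(B(x_0,r))=O(r^s)$, and hence the lower bound. The use of potentials with (F4) comes from Falconer's work on self-affine sets [Fa]. Here one noise step in every $T$ randomizes directions, while the other steps are frozen and contribute their typical expansion.

**Step 1: reduction.** Release a cloud with distribution $\nu$ at time $0$. Move it by the maps $f_{a_i}$, multiplying mass by $e^w$ at each step. Let $\nu_k$ be the cloud at time $kT$, let $Z_k$ now denote its mass, and put
$$U_k=\int d(x_{kT},y)^{-s}\,\nu_k(dy).$$
Since $s<d$ and $m\ll\mathrm{vol}$, Fubini's theorem gives $U_0<\infty$ almost surely.

By (7), the law of $x_{nT}$ given $a_{[0,nT)}$ is $\eta\nu_n/\nu_n(\eta)$, and
$$\nu_n(\eta)=e^{\beta nT}q(a_{[0,nT)}).$$
By martingale convergence, the law of $x_0$ given $a_{[-nT,0)}$ converges weakly to $\pi$. Potentials are lower semicontinuous under weak convergence. So, by stationarity, (9) follows if the sequence $U_n/\nu_n(\eta)$ is tight.

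**Step 2: linearization.** Consider the block starting at $t=kT$. Let $g$ be the composition of its $T$ maps, and put
$$\bar K_k=\prod_{t\le i<t+T}K(a_i),\qquad \bar w_k=\sum_{t\le i<t+T}w(a_i,x_i),\qquad r_k=(2T\bar K_k^4)^{-1/\alpha}.$$

Let $y=\exp_{x_t}v$ with $\|v\|\le r_k$. By (S), the error in linearizing $g$ is at most $T\bar K_k^3\|v\|^{1+\alpha}$. Since $\|Dg(x_t)v\|\ge\|v\|/\bar K_k$, we get
$$d(gx_t,gy)\ge\tfrac12\|Dg(x_t)v\|.$$
By (N), the mass at $y$ is multiplied by at most $e^{1+\bar w_k}$ during the block.

If instead $d(x_t,y)>r_k$, then $d(gx_t,gy)\ge r_k/\bar K_k$. Such points contribute at most $B_kZ_k$ to $U_{k+1}$, where
$$B_k=e^{T\sup w^+}(\bar K_k/r_k)^s\ge1.$$

Write $Dg(x_t)=A_k\,Df_{a_t}(x_t)$, and let $e_k(v)$ be the unit vector in the direction of $Df_{a_t}(x_t)v$. We have shown that
$$U_{k+1}\le2^se^{1+\bar w_k}K(a_t)^s\int\|v\|^{-s}\|A_ke_k(v)\|^{-s}\,\nu_k(dy)+B_kZ_k,\tag{10}$$
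where the integral runs over the ball about $x_t$ of half the injectivity radius.

**Step 3: averaging.** Let $\mathcal G_k$ be generated by all the $x_i$, by the $a_i$ with $i\notin T\mathbb Z$, and by $a_{<kT}$. Both $\nu_k$ and $A_k$ are $\mathcal G_k$-measurable.

Given all the $x_i$, the $a_i$ are independent. Therefore, given $\mathcal G_k$, the law of $a_t$ is $e^{w(a,x_t)}P(da)$ conditioned on $f_ax_t=x_{t+1}$.

Let $p(x,y)$ be the density of the kernel $\mathcal P$, which is bounded by (N). Also by (N), the conditional law of the direction of $e_k(v)$ is at most $c/p(x_t,x_{t+1})$ times the uniform law. This holds for all $v$ simultaneously, by continuity in $v$ and a countable dense set of directions.

Applying (F4) in (10), we obtain
$$U_{k+1}\le M_kS_kU_k+B_kZ_k,\qquad S_k=\frac{c\,K(a_t)^se^{\bar w_k}}{p(x_t,x_{t+1})\,\omega_s(A_k)}.\tag{11}$$
Here $c$ is independent of $T$. The factor $M_k$ is the integral in (10) divided by the bound just obtained for its conditional expectation. Thus $M_k\ge0$ is $\mathcal G_{k+1}$-measurable and $\mathbb E[M_k\mid\mathcal G_k]\le1$.

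The pair $(x_0,x_1)$ has law $e^{-\beta}p(x,y)\eta(y)\,\nu(dx)\,\mathrm{vol}(dy)$. Since $p|\log p|$ is bounded, $\log p(x_0,x_1)$ is integrable. Hence
$$\tfrac1T\mathbb E\log S_0\to\mathbb Ew-\Lambda(s).$$
Choose $\delta>0$ with $5\delta<\Lambda(s)-I$. Fix $T$ so that $\frac1T\mathbb E\log S_0<\mathbb Ew-\Lambda(s)+\delta$.

**Step 4: tightness.** Say that an array $Y_{n,k}\ge0$, $0\le k<n$, has *rate $\gamma$* if the sequence $\max_{k<n}e^{-\gamma T(n-k)}Y_{n,k}$ is tight. Rates add under multiplication. If $\mathbb EY_{n,k}\le1$ for all $n,k$, then $Y$ has rate $\delta$, by Markov's inequality and a union bound. We use three arrays.

* The array $\prod_{k<i<n}M_i$ has expectation at most $1$, so it has rate $\delta$.
* The array $B_k\prod_{k<i<n}S_i$ has rate $\mathbb Ew-\Lambda(s)+2\delta$. This follows from stationarity, the ergodic theorem for $\theta^{-T}$, and the integrability of $\log B_0$.
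* The array $Z_k/\nu_n(\eta)$ has rate $I-\mathbb Ew+2\delta$.

For the last claim, write
$$\frac{Z_k}{\nu_n(\eta)}=\frac{e^{-\beta T(n-k)}}{q(a_{[kT,nT)})}\cdot\frac{e^{-\beta kT}Z_k\;q(a_{[kT,nT)})}{q(a_{[0,nT)})}.$$
The first factor has rate $-\beta-R+\delta$ by (F2). The numerator of the second factor is a probability density with respect to $P^{nT}$, so that factor has expectation at most $1$. Finally, $-\beta-R=I-\mathbb Ew$ by (8).

The product $Y_{n,k}$ of the three arrays therefore has the negative rate $I-\Lambda(s)+5\delta$. Iterating (11), and using $Z_0=1$ and $B_0\ge1$, gives
$$U_n/\nu_n(\eta)\le U_0M_0S_0\,Y_{n,0}+\sum_{k<n}Y_{n,k}.$$
The right side is tight. This proves (9).

### The upper bound

Upper local dimensions are at most $d$ almost everywhere, so assume $D<d$. Then $\Lambda(D)=I$, and the right derivative of $\Lambda$ at $D$ is some $-t<0$. By concavity,
$$\sum_i(\lambda_i+t)^+=\max_s\big(\Lambda(s)+ts\big)=I+tD.\tag{12}$$

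Fix $T$ and $J$, and let $l=\lceil tT/\log2\rceil$. For a cube $z$ contained in a $J$-cube $z'$, put
$$\Gamma(z)=\frac{Q(x_0\in z'\mid a_{<T})}{Q(x_0\in z'\mid a_{<0})},$$
with $0/0=0$. Then $\mathbb E[\Gamma(z)\mid a_{<0}]\le1$. The function $\log\Gamma([x_0]_J)$ is integrable, with mean
$$i_J=I([x_0]_J;a_{[0,T)}\mid a_{<0}).$$
The maps are invertible, so (2) shows that $i_J\to TI$ as $J\to\infty$.

Consider words $z=(z_0,\dots,z_n)$ in which $z_k$ is a $(J+kl)$-cube, and give them the weight
$$W(z)=\prod_{k<n}\Big(\frac{\Gamma(z_k)\,1\{z_{k+1}\cap f^T(z_k)\ne\emptyset\}}{N(z_k)}\Big)\circ\theta^{(k-n)T}.$$
Sum over the last letter, integrate over the last noise block given its past, and repeat. This shows that $\mathbb E\sum_zW(z)$ is at most the number of $J$-cubes.

Let $z^*_k=[x_{(k-n)T}]_{J+kl}$ be the actual itinerary, and let $\varpi_n$ be the conditional probability of this word given $a_{<0}$. Then $\mathbb E[W(z^*)/\varpi_n]$ is bounded in $n$. By Borel–Cantelli, eventually
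$$\pi([x_0]_{J+nl})\ge\varpi_n\ge W(z^*)/n^2.$$
By the ergodic theorem, the upper local dimension of $\pi$ at $x_0$ is at most
$$(\mathbb E\log N_J-i_J)/(l\log2).$$
Let $J\to\infty$ and then $T\to\infty$. Lemma 1 and (12) give the bound $D$. ∎

## 7. Stochastic differential equations

We first check the hypotheses. Because the noise is additive, Gronwall's inequality allows a constant $K$, and gives (S) when $b\in C^{1+\alpha}$.

The kernel of $\mathcal P$ has a bounded density. By Girsanov's theorem it is positive almost everywhere on $E$, from every starting point in $E$. By Jentzsch's theorem, the spectral radius $e^\beta$ of $\mathcal P$ on $L^2(E)$ is a simple eigenvalue with positive left and right eigenfunctions. These are bounded because the kernel is. The chain in (Q) has a positive density and a stationary probability, so it converges from every point. Thus (Q) holds.

By simplicity, $\nu$ and $\eta$ are eigenvectors of the whole Feynman–Kac semigroup. So under $Q$ the point $X_t$ has law $m_\sigma$ for every real $t$, and $\mathbb Ew=\int V\,dm_\sigma$.

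### Proof of the Corollary

(1) A noise path with $\sigma|a(1)|>\mathrm{diam}\,E+\|b\|_\infty$ kills every point. Such paths have positive $P$-measure and zero $Q$-measure. Hence $R(Q)\ge\mathrm{KL}(\mathrm{law}(a_0)\|P)>0$. Apply Theorem B.

(2) For homeomorphisms of a circle, the number of itineraries through a partition into arcs grows at most linearly. So $h=0$.

(3) The Lie algebra condition implies Hörmander's parabolic condition for the projective process. That process therefore has a smooth, hence bounded, transition density at time one, and (N) follows.

Change variables from $x_0$ to $x_n$ in (7). This shows that the time reversal of $Q$ is the process $Q$ for the drift $-b$ and the potential $-\mathrm{div}\,b$. It satisfies the same hypotheses, and has the same entropy and the opposite exponents. For $d=2$, Theorem A in both directions gives $0<h\le\min(\lambda_1,-\lambda_2)$. The stated dimensions follow from Theorem C. ∎

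### Proof of Theorem D(a)

By ergodic decomposition it suffices to consider an ergodic $\mu\in\mathcal M$. We bound from below the probability of following a $\mu$-typical orbit. The cost is expressed by the controllability Gramian of linear control theory,
$$\Sigma_T(y)=\int_0^TD\Phi^{T-t}(\Phi^ty)\,D\Phi^{T-t}(\Phi^ty)^{\top}dt.$$

**The Gramian.** We claim that
$$\limsup_{T\to\infty}\frac1{2T}\int\log\det\Sigma_T\,d\mu\le\Lambda^+(\mu).\tag{13}$$
Indeed, $\Sigma_T(\Phi^{-T}z)=\int_0^TA_tA_t^\top dt$ with $A_t=D\Phi^t(\Phi^{-t}z)$. The matrices $A_t^\top$ form a cocycle over the reversed flow, with exponents $\lambda_i$. For almost every $z$, choose an orthonormal basis with $\frac1t\log\|A_t^\top e_i\|\to\lambda_i$. Hadamard's inequality bounds the determinant by
$$\prod_i\int_0^T\|A_t^\top e_i\|^2dt=e^{2T\Lambda^++o(T)}.$$
Since $\log\det\Sigma_T\le cT$, the reverse Fatou lemma gives (13).

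**One block.** Fix $T\ge1$ and start from $X_0=y+\sigma z$ with $|z|\le1$. As $\sigma\to0$, the process $(X_t-\Phi^ty)/\sigma$ converges to the solution of
$$d\zeta=Db(\Phi^ty)\zeta\,dt+dW,\qquad\zeta_0=z.$$
By Gronwall's inequality, the convergence is pathwise and uniform in $t\le T$, $y$ and $z$.

The vector $\zeta_T$ is Gaussian, with mean $Az$ and covariance $\Sigma_T(y)$, where $A=D\Phi^T(y)$. The last and first unit intervals in the integral defining $\Sigma_T$ give
$$\Sigma_T\ge c\,\mathrm{Id},\qquad \Sigma_T\ge cAA^\top,$$
with $c>0$ independent of $T$ and $y$. So the density of $\zeta_T$ is at least $c'(\det\Sigma_T)^{-1/2}$ on the unit ball.

Consequently there is $c_1>0$, independent of $T$, with the following property. For fixed $T$ and $r>0$, and all small $\sigma$, uniformly in $y$ and $z$,
$$\mathbb P\Big(\sup_{t\le T}d(X_t,\Phi^ty)<r,\ \ d(X_T,\Phi^Ty)\le\sigma\Big)\ge c_1(\det\Sigma_T(y))^{-1/2}.\tag{14}$$

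**Summing over orbits.** Choose $T$ for which $\Phi^T$ is $\mu$-ergodic; this excludes only countably many values. Fix $\delta>0$. Take $r<\mathrm{dist}(\mathrm{supp}\,\mu,M\setminus E)$ so small that $V$ varies by less than $\delta$ on $r$-balls.

Katok's entropy formula [Ka] implies that, for small $r$ and large $n$, every set of measure at least $1/2$ contains $e^{nT(h(\mu)-\delta)}$ points that are $(n,2r)$-separated under $\Phi^T$. Apply it to the set of $y\in\mathrm{supp}\,\mu$ for which the time averages of $V$ and of $\log\det\Sigma_T$ are within $\delta$ of their means.

The $r$-tubes around these orbits are disjoint sets of surviving paths. Start $X_0$ according to volume. It lies in a given $\sigma$-ball with probability $c\sigma^d$, which does not depend on $n$. Iterate (14) by the Markov property, sum over the tubes, and let $n\to\infty$. This gives, for small $\sigma$,
$$\beta_\sigma\ge h(\mu)+\int V\,d\mu-\frac1{2T}\int\log\det\Sigma_T\,d\mu+\frac{\log c_1}T-4\delta.$$
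Let $\sigma\to0$, then $\delta\to0$, then $T\to\infty$, and use (13). ∎

### Proof of Theorem D(b)

Rescaling time by an integer factor does not enlarge $\mathcal R$. So we may assume that
$$\|D\Phi^1|_S\|\,\|(D\Phi^1|_U)^{-1}\|\le\tfrac12.$$
Extend $\psi=\log|\det D\Phi^1|_U|$ continuously to $M$. Measures in $\mathcal M$ are carried by $\mathcal R$, and the sign hypothesis gives $\int\psi\,d\mu=\Lambda^+(\mu)$ for them.

Since $\mathcal R\ne\emptyset$, the set $\mathcal M$ is nonempty. By (a) and (8),
$$C_\sigma:=C(Q)=\int V\,dm_\sigma-\beta_\sigma$$
is bounded as $\sigma\to0$. Take a sequence $\sigma\to0$ along which $m_\sigma\to\mu$. By (a), it suffices to prove that $\mu\in\mathcal M$ and
$$\liminf C_\sigma\ge\int\psi\,d\mu-h(\mu).\tag{15}$$

**Localization.** We have $\mathrm{KL}(\mathrm{law}(a_0)\|P)\le C_\sigma$, and $\|a\|_\infty$ has Gaussian tails under $P$. By the entropy inequality, $\mathbb E_Q\|a_0\|_\infty^2$ is bounded. It follows that $\mu$ is invariant under the flow.

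Call $a$ *small* if $\sigma\|a\|_\infty\le\sigma^{1/4}$. For small $a$, the map $f_a$ tends to $\Phi^1$ in $C^1$, uniformly as $\sigma\to0$. Put $n=\lfloor\sigma^{-1/2}\rfloor$. By Chebyshev's inequality, all of $a_0,\dots,a_{n^2}$ are small with probability $1-O(\sigma^{1/2})$.

Fix a partition into $k$ cells of small diameter. The probability that none of $x_n,x_{2n},\dots,x_{n^2}$ lies in the cell of $x_0$ is at most $k/n$. Indeed, for each cell, the shifts of this event by $0,n,\dots,(n-1)n$ are disjoint.

So for every $\varepsilon>0$, with probability tending to one, the points $x_0,\dots,x_n$ lie within $\varepsilon$ of a closed $\varepsilon$-pseudo-orbit in $E_1$. By compactness, they lie in any prescribed neighbourhood of $\mathcal R$ with probability tending to one. In particular $\mu\in\mathcal M$.

**Volume.** Fix $0<\delta<1/8$ and a sufficiently small $r>0$. Let $\xi$ be a finite partition with $\mu$-null boundaries and cells of diameter less than $r/2$, and let $\xi_k$ be the cell of $x_k$.

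Call a word $z$ of length $n+1$ *good* if it is the itinerary of a trajectory with small noise that stays within $r/2$ of $\mathcal R$. Let $F_z$ be the set of $(x_0,a_{[0,n)})$ with small noise and itinerary $z$. By localization, the union of the $F_z$ over good words has $Q$-probability tending to one.

For good $z$ there are points $y_k\in\mathcal R$ such that every trajectory in $F_z$ satisfies $d(x_k,y_k)<r$. Moreover $d(\Phi^1y_k,y_{k+1})=O(r)$ for small $\sigma$. Let $L_k$ be $D\Phi^1(y_k)$ followed by a linear map close to the identity that carries the splitting at $\Phi^1y_k$ to the splitting at $y_{k+1}$.

For small $r$ and $\sigma$, Lemma 2 applies to each fixed sequence of small noises, on the balls $B(y_k,r)$. Integrating over the noise gives
$$(\mathrm{vol}\otimes P^n)(F_z)\le c\exp\Big(-\sum_{k<n}\psi(x_k)+c\delta n\Big)\tag{16}$$
for every trajectory in $F_z$. If $U=0$ along the $y_k$, this bound is trivial.

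**Entropy.** Apply the data processing inequality to the partition consisting of the good sets $F_z$ and their common complement. By (16),
$$\mathrm{KL}\big(\mathrm{law}(x_0,a_{[0,n)})\,\|\,\mathrm{vol}\otimes P^n\big)\ge n\Big(\int\psi\,d\mu-c\delta-o(1)\Big)-H(\xi_{[0,n]}).$$
The left side equals $\mathrm{KL}(m_\sigma\|\mathrm{vol})+nC_\sigma$.

The rescaled process $X_{\sigma^2t}/\sigma^2$ has unit noise and bounded drift. By the Gaussian upper bound for such diffusions, the unkilled transition density of $X$ is at most $c\sigma^{-2d}$ at time $\sigma^2$, and hence at time $1$. Data processing under $(x_0,a_0)\mapsto x_1$ now gives
$$\mathrm{KL}(m_\sigma\|\mathrm{vol})\le C_\sigma+\log(c\sigma^{-2d})=o(n).$$

Finally, for fixed $k$, the law of $\xi_{[0,k)}$ converges to the law of the deterministic itinerary under $\mu$. By subadditivity,
$$\limsup\tfrac1nH(\xi_{[0,n]})\le h(\mu).$$
Divide by $n$, and let $\sigma\to0$ and then $\delta\to0$. This proves (15). ∎
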